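\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\def\QQ{{\mathbb{Q}}}
\def\ZZ{{\mathbb{Z}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fb}{{\mathfrak{b}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\fn}{{\mathfrak{n}}}
\newcommand{\bff}{{\mathbf{f}}}
\newcommand{\cat}{{\mathrm{cat}}}
\newcommand{\odd}{{\mathrm{odd}}}
\newcommand{\even}{{\mathrm{even}}}
\newcommand{\oS}{{\overline{S}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Betti numbers and Lusternik--Schnirelmann category]
{Orders of Koszul cocycles and a sharp bound \\
for the Betti numbers of pure elliptic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

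\begin{abstract}
We compare the total rational Betti number of an elliptic space with its
Lusternik--Schnirelmann category.
We prove that it is at most $2^{\cat}$ for every pure elliptic space, in particular for all
simply connected compact homogeneous spaces and biquotients, and we classify the extremal
pure spaces.
The same bound holds for two-stage and for formal elliptic spaces.
It is deduced from a sharp inequality between the multiplicity of a zero-dimensional ideal,
with any number of generators, and the order of vanishing of its Koszul cocycles.
For arbitrary elliptic spaces we obtain only the weaker bound $3.34^{\cat}$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A simply connected CW complex $X$ is called (rationally) {\it elliptic} if
$\pi_*(X)\otimes\QQ$ and $H^*(X;\QQ)$ are both finite dimensional.
The cohomology of such a space is usually estimated in terms of its dimension.
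One motivation is Gromov's conjecture \cite{gr} that a closed $N$-manifold of non-negative
sectional curvature has total Betti number at most $2^N$, since simply connected manifolds of
this kind are expected to be elliptic.

The dimension is a coarse measure, however.
A product of $c$ spheres has total Betti number $2^c$, whatever the dimensions of the spheres.
In this paper we replace the dimension by the Lusternik--Schnirelmann category, which equals
$c$ for this product.
We use the following invariants of an elliptic space $X$:
\begin{enumerate}
\item[$\bullet$] the total Betti number $b(X)=\dim H^*(X;\QQ)$;
\item[$\bullet$] the ranks $n=\dim\pi_\even(X)\otimes\QQ$ and $m=\dim\pi_\odd(X)\otimes\QQ$;
\item[$\bullet$] the category $\cat(X)$, normalized to be $0$ for a point, and the category
$\cat_0(X)\leq\cat(X)$ of the rationalization of $X$.
\end{enumerate}
Let $N$ be the top degree of $H^*(X;\QQ)$. The following facts are known:
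\begin{enumerate}
\item[(F1)] $b(X)\leq 2^N$. This goes back to the work of Halperin and Friedlander
\cite{ha}, \cite{frh}; see \cite{pa}, \cite{yo} for refinements.
\item[(F2)] $n\leq m\leq\cat_0(X)\leq N/2$ (\cite{ha}, \cite{fh}; see \cite[\S\S 27--32]{fht}).
\item[(F3)] Write the differential of the minimal model as $d=d_l+d_{l+1}+\cdots$ according to
word length. If $d_l$ alone has finite dimensional cohomology, then $\cat_0(X)=m+n(l-2)$
(Lechuga and Murillo \cite{lm}; see also Lupton \cite{lu}).
\end{enumerate}
Without the hypothesis of (F3) the category is hard to determine.
Its computation is NP-hard already for pure spaces \cite{am}.
We consider the following strengthening of (F1).

\begin{ques}
\label{question}
Does every elliptic space $X$ satisfy $b(X)\leq 2^{\cat_0(X)}$?
\end{ques}

We do not know a place where this question is stated, nor a previous answer even for
homogeneous spaces.
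Ellipticity is necessary, as wedges of spheres show, and the category cannot be replaced by
the cup length (Example \ref{cup}).

An elliptic space is {\it pure} if its minimal model is a Koszul complex, and
{\it pure over an odd base} if its minimal model is an extension of an algebra with only odd
generators by a pure one (Definition \ref{pure}).
Our main result answers the question for these spaces.

\begin{thm}
\label{main}
Let $X$ be an elliptic space which is pure, or more generally pure over an odd base, and let
$c=\cat_0(X)$. Then $b(X)\leq 2^c$.
More precisely, if $n\geq1$, then
\begin{equation}
\label{mainineq}
b(X)\ \leq\ 2^{m-n}\left(2+\frac{c-m}{n}\right)^n\ \leq\ 2^m\exp\left(\frac{c-m}{2}\right)
\ \leq\ 2^c.
\end{equation}
\end{thm}

The first inequality is an equality for $(\mathbb{CP}^l)^n\times (S^3)^{m-n}$, for all $l\geq1$
and $m\geq n$.
The pure spaces attaining the bound $2^c$ are as follows.

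\begin{thm}
\label{equality}
A pure elliptic space $X$ satisfies $b(X)=2^{\cat_0(X)}$ if and only if it is rationally a
product of odd spheres and of a space with cohomology algebra
$$\QQ[x_1,\ldots,x_n]/(f_1,\ldots,f_n),$$
where the $x_i$ have even degrees, the $f_j$ have no constant or linear terms, and the
quadratic parts of the $f_j$ form a regular sequence.
\end{thm}

\begin{cor}
\label{geometric}
The inequality $b(X)\leq 2^{\cat(X)}$ holds if $X$ is
\begin{enumerate}
\item[(i)] a simply connected homogeneous space or biquotient of a compact connected Lie
group, or
\item[(ii)] an elliptic space which is formal, or whose minimal model is two-stage.
\end{enumerate}
In case {\rm (i)}, every smooth function on $X$ has at least $1+\log_2 b(X)$ critical points,
however degenerate they are.
\end{cor}

These results come from a theorem in commutative algebra.
Let $\bff=f_1,\ldots,f_m$ generate an ideal $I\subset k[x_1,\ldots,x_n]$ which is primary to
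$\fm=(x_1,\ldots,x_n)$.
Let $s(\bff)$ be the largest $s$ such that a non-zero class of the Koszul cohomology in degree
$n$ has a representative with coefficients in $\fm^s$.
Thus $s(\bff)$ is the least order of jets which determines whether an $n$-cocycle is a
coboundary.

\begin{thm}
\label{algebra}
Let $k$ be a field of arbitrary characteristic and $n\geq1$.
Then the Hilbert--Samuel multiplicity of $I$ satisfies
$$e(I)\leq\left(1+\frac{s(\bff)}{n}\right)^n.$$
\end{thm}

The closest earlier work concerns the case $m=n$, where $s(\bff)$ is the largest $s$ with
$\fm^s\not\subset I$.
In that case the inequality is a consequence of the bound for F-thresholds of parameter ideals
conjectured by Huneke, Musta\c{t}\u{a}, Takagi and Watanabe \cite{hmtw}.
Their conjecture is modeled on \cite{dfem}, and graded cases of it are proved in \cite{hmtw},
\cite{htw}.
Spaces of Euler characteristic zero have $m>n$, and this is the case that concerns us.
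Replacing $I$ by a parameter ideal contained in it does not help, because it changes $s$ in
the wrong direction (Remark \ref{direction}).
We therefore construct cocycles of high order directly, by cutting with generic elements of
$I$.

We do not settle Question \ref{question} for all elliptic spaces.
In general we prove only the following.

\begin{prop}
\label{general}
Let $X$ be an elliptic space and $c=\cat_0(X)$. For every $0<t<1$,
$$b(X)\leq t^{-c/2}(1+t)^m(1-t)^{-n}.$$
In particular $b(X)\leq 3.34^c$, and $b(X)\leq 2^c$ if $c\geq 2n+1.17\,m$.
\end{prop}

Section 2 collects what we need on Sullivan models, Koszul complexes and multiplicities.
In Section 3 we construct the cocycles and prove Theorem \ref{algebra}.
In Section 4 we deduce Theorems \ref{main} and \ref{equality} and Corollary \ref{geometric}.
Section 5 deals with arbitrary elliptic spaces.

\vskip.5truecm

\section{Preliminaries on Sullivan models \\ and Koszul complexes}

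\noindent
Our reference for rational homotopy theory is \cite{fht}.
The minimal Sullivan model $A=(\Lambda V,d)$ of an elliptic space $X$ has generators
$x_1,\ldots,x_n$ of even degree and $y_1,\ldots,y_m$ of odd degree, all of degree at least $2$.
We write $\Lambda^{\geq j}V$ for the span of the words of length at least $j$.
Minimality means that $dV\subset\Lambda^{\geq2}V$.

\begin{defn}
The {\it Toomer invariant} $e_0(A)$ is the largest $j$ such that some non-zero class of $H(A)$
is represented by a cocycle in $\Lambda^{\geq j}V$.
\end{defn}

\begin{defn}
\label{pure}
The algebra $A$ is {\it pure} if $dV^\even=0$ and $dV^\odd\subset\Lambda V^\even$.
It is {\it pure over an odd base} if $V=U\oplus W$, where $U=U^\odd$, $dU\subset\Lambda U$, and
the quotient $(\Lambda W,\bar d)$ of $A$ by the ideal generated by $U$ is pure.
We use the same terms for $X$.
\end{defn}

For any $A$, let $f_j\in\QQ[x_1,\ldots,x_n]$ be obtained from $dy_j$ by setting all odd
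generators equal to zero.
The {\it associated pure algebra} $A_\sigma=(\Lambda V,d_\sigma)$ is defined by $d_\sigma x_i=0$
and $d_\sigma y_j=f_j$.

\begin{prop}[{\cite{ha}, \cite{fh}, \cite[\S\S 29, 32, 38]{fht}}]
\label{rht}
Let $A$ be the minimal model of an elliptic space $X$.
\begin{enumerate}
\item[(i)] $e_0(A)\leq\cat_0(X)$. If $X$ is formal, then $\cat_0(X)$ is its rational cup length.
\item[(ii)] $H(A_\sigma)$ is finite dimensional, and $\dim H(A)\leq\dim H(A_\sigma)$.
\item[(iii)] $H(A)$ satisfies Poincar\'e duality.
\end{enumerate}
\end{prop}

By (iii), every non-zero homogeneous class divides the class of top degree.
Hence the top class has a representative in $\Lambda^{\geq e_0(A)}V$.

Next let $S$ be a Noetherian ring, $\bff=f_1,\ldots,f_m$ a sequence in $S$ generating an ideal
$I$, and $M$ an $S$-module.
Let $\epsilon_1,\ldots,\epsilon_m$ be the standard basis of $S^m$.
The Koszul cochain complex is
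$$K^\bullet(\bff;M)=M\otimes{\textstyle\bigwedge^\bullet}S^m,\qquad
\partial w=\Big(\sum_j f_j\epsilon_j\Big)\wedge w,$$
and its cohomology is denoted by $H^\bullet(\bff;M)$.
We write $\bff^q$ for the sequence $f_1^q,\ldots,f_m^q$.

\begin{prop}[{\cite[\S 1.6]{bh}}]
\label{koszul}
\begin{enumerate}
\item[(i)] $H^\bullet(\bff;M)$ is annihilated by $I$, and its formation commutes with flat
base change.
\item[(ii)] $K^\bullet(\bff;M)$ is isomorphic to the Koszul chain complex
$K_{m-\bullet}(\bff;M)$ by a signed bijection of the standard bases.
\item[(iii)] If $(S,\fn)$ is a Cohen--Macaulay local ring of dimension $r$ and $I$ is
$\fn$-primary, then $H^i(\bff;S)=0$ for $i<r$ and $H^r(\bff;S)\neq0$.
\end{enumerate}
\end{prop}

\begin{defn}
\label{order}
Let $P=k[x_1,\ldots,x_n]$, and assume that $I=(\bff)$ is $\fm$-primary.
We define
$$s(\bff)=\max\{s\geq 0\mid H^n(\bff;\fm^s)\to H^n(\bff;P)\ \mbox{is not zero}\}.$$
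\end{defn}

The maximum exists: by the Artin--Rees lemma, a cocycle of sufficiently high order lies in $I$
times the module of cocycles, and so is a coboundary.
Both modules in the definition are supported at $\fm$, so we may replace $P$ by $P_\fm$.

Finally, let $(S,\fn)$ be a Noetherian local ring of dimension $r\geq1$.
For an ideal $\fa$ of finite colength, put
$$e(\fa)=\lim_{u\to\infty} r!\,\ell(S/\fa^u)/u^r.$$
We allow the unit ideal, which has multiplicity $0$.
The integral closure of $\fa$ is denoted by $\overline{\fa}$.
Since $\fa$ is a reduction of $\overline{\fa}$, there is an $l$ with
$(\overline{\fa})^{j}\subset\fa^{j-l}$ for all $j\geq l$.

\begin{thm}
\label{mult}
Let $(S,\fn)$ be a reduced equidimensional local ring of dimension $r\geq1$, essentially of
finite type over a field.
\begin{enumerate}
\item[(i)] {\rm (Rees; \cite[Chapter 10]{sh}.)}
For an $\fn$-primary ideal $\fa$ there are finitely many discrete valuations
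$v_i:S\to\ZZ_{\geq0}\cup\{\infty\}$, each positive on $\fn$ and infinite exactly on a minimal
prime, such that for all $u\geq1$
$$\overline{\fa^u}=\{y\in S\mid v_i(y)\geq u\,v_i(\fa)\ \mbox{for all}\ i\}.$$
\item[(ii)] {\rm (Teissier, Rees--Sharp; \cite[\S 17.7]{sh}.)}
For ideals $\fa,\fb$ of finite colength,
$$e(\fa\fb)^{1/r}\leq e(\fa)^{1/r}+e(\fb)^{1/r}.$$
\item[(iii)] {\rm (Cutkosky \cite{cu}.)}
If $\fb_1,\fb_2,\ldots$ are $\fn$-primary ideals with $\fb_i\fb_j\subset\fb_{i+j}$, then the
following limits exist and are equal:
$$\lim_{l\to\infty}\frac{r!\,\ell(S/\fb_l)}{l^r}=\lim_{l\to\infty}\frac{e(\fb_l)}{l^r}.$$
\end{enumerate}
\end{thm}

Cutkosky proves (iii) for analytically unramified local rings.
Our $S$ is such a ring, being reduced and excellent.

\vskip.5truecm

\section{Generic sections and Koszul cocycles}

\noindent
We call a local ring {\it admissible} if it is reduced, Cohen--Macaulay, of positive dimension
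and essentially of finite type over a field.
In this section $(S,\fn)$ is an admissible ring of dimension $r$, and $\bff=f_1,\ldots,f_m$
generates an $\fn$-primary ideal $I$.
With indeterminates $T_1,\ldots,T_m$, put
$$S'=S[T_1,\ldots,T_m]_{\fn S[T]},\qquad g=\sum_jT_jf_j,\qquad \oS=S'/gS'.$$
The ring $S'$ is admissible of dimension $r$ and has an infinite residue field.
It is faithfully flat over $S$ with maximal ideal $\fn S'$, so extension to $S'$ preserves
colengths and multiplicities.
The element $g$ lies in no minimal prime of $S'$, and hence is not a zero divisor.

\begin{lem}
\label{generic}
If $r\geq2$, then $\oS$ is admissible of dimension $r-1$ and $e(I\oS)\geq e(I)$.
\end{lem}

\begin{proof}
The ring $\oS$ is Cohen--Macaulay of dimension $r-1\geq1$.
After inverting $f_j$ we can solve $g=0$ for $T_j$.
So $\oS[1/f_j]$ is a localization of a polynomial ring over $S[1/f_j]$, and is reduced.
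These open sets cover the punctured spectrum, and $\oS$ has positive depth.
Therefore $\oS$ is reduced.
Since $I^uS':g\supset I^{u-1}S'$, we have
$$\ell(\oS/I^u\oS)\geq\ell(S/I^u)-\ell(S/I^{u-1}),$$
which gives the inequality of multiplicities.
\end{proof}

The next lemma is the numerical step of our induction.
Its proof writes a volume as the integral of the volumes of slices and uses their convexity.
This idea is familiar from the theory of Okounkov bodies \cite{lazm}.

\begin{lem}
\label{slice}
Let $r\geq2$, let $\fa$ be an $\fn$-primary ideal, and let $\gamma>0$ be a rational number with
$$\gamma^re(\fa)<r^re(I).$$
Then there are positive integers $t$ and $u=\gamma t$, and an ideal $\fb\subset S'$ of finite
colength, such that
$$I^t\fb\subset\overline{\fa^u}S'\qquad\mbox{and}\qquad
t^{-(r-1)}e(\fb\oS)<(r-1)^{r-1}e(I\oS).$$
\end{lem}

\begin{proof}
Take the valuations $v_i$ of Theorem \ref{mult}, (i).
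Extend them to $S[T]$ by taking the minimum of the values of the coefficients.
Polynomials outside $\fn S[T]$ have value $0$, so the $v_i$ extend to valuations of $S'$.
We have $v_i(g)=v_i(I)$, and the numbers $v_i(I)$, $v_i(\fa)$ are finite and positive.
For integers $u\geq1$ and $j\geq0$, define
$$\fb_{u,j}=\{y\in S'\mid v_i(y)\geq u\,v_i(\fa)-j\,v_i(I)\ \mbox{for all}\ i\}.$$
These ideals increase with $j$, and they satisfy
\begin{equation}
\label{rules}
\begin{array}{ll}
\fb_{u,0}=\overline{\fa^u}S', \qquad & I^j\fb_{u,j}\subset\fb_{u,0},\\[2pt]
\fb_{u,j}:g=\fb_{u,j+1},\qquad & \fb_{u,j}\fb_{u',j'}\subset\fb_{u+u',j+j'}.
\end{array}
\end{equation}
Moreover, $\fb_{u,j}$ is the unit ideal exactly when $j/u\geq\max_i v_i(\fa)/v_i(I)$.

Put $h(u,j)=e(\fb_{u,j}\oS)^{1/(r-1)}$.
By (\ref{rules}) and Theorem \ref{mult}, (ii), the function $h$ is subadditive.
Hence for a rational number $\tau\geq0$ the limit
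$$\psi(\tau)=\lim_{u\to\infty,\ \tau u\in\ZZ}\frac{h(u,\tau u)}{u}$$
exists.
For rational $0<\theta<1$ and sufficiently divisible $u$, we have
$$h\big(u,(\theta\tau+(1-\theta)\tau')u\big)\leq
h(\theta u,\theta\tau u)+h\big((1-\theta)u,(1-\theta)\tau'u\big).$$
So $\psi$ is convex on $\QQ_{\geq0}$.
It is non-negative, and it vanishes for large $\tau$.

\vskip.2truecm
\noindent
{\bf Claim 1.} For every positive integer $N$,
$$e(\fa)\geq\frac{r}{N}\sum_{i\geq1}\psi(i/N)^{r-1}.$$

By (\ref{rules}), multiplication by $g$ gives exact sequences
$$0\to S'/\fb_{u,j+1}\to S'/\fb_{u,j}\to\oS/\fb_{u,j}\oS\to0.$$
Take $u=Nl$, add the lengths, and group the indices into the blocks $(i-1)l\leq j<il$.
We obtain
$$\ell(S/\fa^u)\geq\ell(S'/\fb_{u,0})=\sum_{j\geq0}\ell(\oS/\fb_{u,j}\oS)
\geq l\sum_{i\geq1}\ell(\oS/\fb_{Nl,il}\oS).$$
For fixed $i$, the ideals $\fb_{Nl,il}\oS$ $(l\geq1)$ are either all the unit ideal or all
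primary to the maximal ideal, and the latter happens for only finitely many $i$.
By Lemma \ref{generic} and Theorem \ref{mult}, (iii),
$$\lim_{l\to\infty}\frac{\ell(\oS/\fb_{Nl,il}\oS)}{(Nl)^{r-1}}=\frac{\psi(i/N)^{r-1}}{(r-1)!}.$$
Dividing by $u^r$ and letting $l\to\infty$ proves Claim 1.

\vskip.2truecm
\noindent
{\bf Claim 2.} For every rational $\tau_0>0$,
$$e(\fa)\geq\frac{r^r}{(r-1)^{r-1}}\,\tau_0\,\psi(\tau_0)^{r-1}.$$

We may assume $\psi(\tau_0)>0$.
The convex function $\psi$ has a supporting line at $\tau_0$.
Its slope is negative, because $\psi$ eventually vanishes.
Thus there is a real number $\sigma>0$ such that
$$\psi(\tau)\geq\psi(\tau_0)\max\{0,\ 1+\sigma-\sigma\tau/\tau_0\}
\qquad\mbox{for all}\ \tau\in\QQ_{\geq0}.$$
Insert this in Claim 1 and let $N\to\infty$. The Riemann sums converge, and we get
$$e(\fa)\geq r\,\psi(\tau_0)^{r-1}\int_0^{\tau_0(1+1/\sigma)}
\Big(1+\sigma-\frac{\sigma\tau}{\tau_0}\Big)^{r-1}d\tau
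=\tau_0\,\psi(\tau_0)^{r-1}\,\frac{(1+\sigma)^r}{\sigma}.$$
The last factor has its minimum $r^r/(r-1)^{r-1}$ at $\sigma=1/(r-1)$.
This proves Claim~2.

\vskip.2truecm
Now take $\tau_0=1/\gamma$, and let $t\to\infty$ through integers with $\gamma t\in\ZZ$.
By Claim 2, the hypothesis and Lemma \ref{generic},
$$\lim\frac{e(\fb_{\gamma t,t}\oS)}{t^{r-1}}=\big(\gamma\,\psi(1/\gamma)\big)^{r-1}
\leq(r-1)^{r-1}\frac{\gamma^re(\fa)}{r^r}<(r-1)^{r-1}e(I\oS).$$
So $\fb=\fb_{\gamma t,t}$ has the required properties for a large $t$.
\end{proof}

\begin{prop}
\label{cocycle}
Let $\fa\subset S$ be an ideal of finite colength and $\lambda>0$ a real number with
$$\lambda^re(\fa)<r^re(I).$$
Then, for every sufficiently large integer $q$, the map
$$H^r(\bff^q;\fa^{\lceil\lambda q\rceil})\longrightarrow H^r(\bff^q;S)$$
is not zero.
\end{prop}

\begin{proof}
If $\fa$ is the unit ideal, this is Proposition \ref{koszul}, (iii).
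Assume that $\fa$ is $\fn$-primary.
By faithful flatness, it suffices to find a cocycle in $K^r(\bff^q;S')$ which is not a
coboundary and has coefficients in $\fa^{\lceil\lambda q\rceil}S'$.
We use induction on $r$.

{\bf Case 1.} $r=1$.

The residue field of $S'$ is infinite, so $IS'$ has a principal reduction $yS'$.
The element $y$ is not a zero divisor, we have $\ell(S'/y^jS')=j\,e(I)$, and there is an $l$
with $I^qS'\subset y^{q-l}S'$ for all $q\geq l$.
For large $q$,
$$\ell(S'/\fa^{\lceil\lambda q\rceil}S')=\lambda q\,e(\fa)+O(1)<(q-l)\,e(I)=\ell(S'/y^{q-l}S').$$
Hence there is an element $a\in\fa^{\lceil\lambda q\rceil}S'$ outside $y^{q-l}S'$. Put
$$z=\sum_j a\cdot\frac{f_j^q}{y^{q-l}}\,\epsilon_j.$$
Its coefficients lie in $aS'$, and it is a cocycle because $y^{q-l}z=\partial a$.
If $z=\partial b$, then $a-y^{q-l}b\in H^0(\bff^q;S')=0$, contrary to the choice of $a$.

{\bf Case 2.} $r\geq2$.

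Choose a rational number $\gamma>\lambda$ with $\gamma^re(\fa)<r^re(I)$, and take $t,u,\fb$ as
in Lemma \ref{slice}.
These data do not depend on $q$.
The induction hypothesis applies to the ring $\oS$, the image of $\bff$, the ideal $\fb\oS$ and
the number $1/t$.
So for large $q$ there is a cochain $w\in K^{r-1}(\bff^q;S')$, with coefficients in
$\fb^{\lceil q/t\rceil}$, whose image $\overline w$ over $\oS$ is a cocycle and not a coboundary.

Write $\partial w=gz$.
Then $z$ is a cocycle, and $[z]$ is the image of $[\overline w]$ in the exact sequence
$$H^{r-1}(\bff^q;S')\to H^{r-1}(\bff^q;\oS)\to H^r(\bff^q;S').$$
The first term vanishes by Proposition \ref{koszul}, (iii). Hence $[z]\neq0$.

The coefficients of $gz=\partial w$ lie in
$$I^q\fb^{\lceil q/t\rceil}\subset(I^t\fb)^{\lfloor q/t\rfloor}
\subset\big(\overline{\fa^u}\big)^{\lfloor q/t\rfloor}S'\subset\fa^{u(\lfloor q/t\rfloor-l)}S',$$
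where $l$ does not depend on $q$.
By the Artin--Rees lemma there is an $l'$ with $\fa^jS':g\subset\fa^{j-l'}S'$ for all $j\geq l'$.
So the coefficients of $z$ lie in the power of $\fa S'$ with exponent
$$u(\lfloor q/t\rfloor-l)-l'=\gamma q-O(1).$$
For large $q$ this is at least $\lceil\lambda q\rceil$.
\end{proof}

The Frobenius map turns this asymptotic statement into one about $\bff$ itself.

\begin{proof}[Proof of Theorem \ref{algebra}]
Put $s=s(\bff)$.

{\bf Case 1.} The characteristic of $k$ is $p>0$.

Let $S=P_\fm$. The map $H^n(\bff;\fm^{s+1}S)\to H^n(\bff;S)$ is zero.
The Frobenius endomorphism of the regular ring $S$ is flat \cite{ku}.
Hence, for every power $q$ of $p$, the map
$$H^n\big(\bff^q;(x_1^q,\ldots,x_n^q)^{s+1}S\big)\to H^n(\bff^q;S)$$
is also zero.
If $\sum a_i\geq(s+n)q$, then $\sum\lfloor a_i/q\rfloor>s$.
This shows that
$$\fm^{(s+n)q}\subset(x_1^q,\ldots,x_n^q)^{s+1}.$$
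So the conclusion of Proposition \ref{cocycle} fails for $\fa=\fm S$ and $\lambda=s+n$.
As $e(\fm S)=1$, we obtain $(s+n)^n\geq n^ne(I)$.

{\bf Case 2.} The characteristic of $k$ is $0$.

Choose a finitely generated $\ZZ$-subalgebra $D\subset k$ such that $f_j\in D[x]$ and the ideal
$I_D=(\bff)D[x]$ contains a power of $\fm_D=(x_1,\ldots,x_n)D[x]$.
The complexes $K^\bullet(\bff;\fm_D^{s+1})$ and $K^\bullet(\bff;D[x])$ are bounded complexes of
free $D$-modules with finitely generated cohomology.
After inverting a non-zero element of $D$, all their cohomology modules are free.
Then their cohomology commutes with every base change of $D$.
The map $H^n(\bff;\fm_D^{s+1})\to H^n(\bff;D[x])$ of free modules vanishes after tensoring with
$k$, so it is zero.

Let $\kappa$ be the residue field of a maximal ideal of $D$. It is a finite field.
The reduction $\bff_\kappa$ generates an ideal $I_\kappa\subset\kappa[x]$ primary to
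$(x_1,\ldots,x_n)$, and $s(\bff_\kappa)\leq s$ by the above.
Since $D[x]/I_D^u$ is a finitely generated $D$-module, we have
$\dim_kP/I^u\leq\dim_\kappa\kappa[x]/I_\kappa^u$ for all $u$.
Therefore Case 1 gives
$$e(I)\leq e(I_\kappa)\leq(1+s/n)^n.$$
\end{proof}

\begin{rem}
\label{direction}
Suppose that $f_1,\ldots,f_n$ generate an $\fm$-primary ideal.
Then the restriction $H^n(\bff;P)\to H^n(f_1,\ldots,f_n;P)$ is injective, so that
$s(\bff)\leq s(f_1,\ldots,f_n)$.
A lower bound for the right hand side thus says nothing about $s(\bff)$.
For example, $\bff=(x^2,y^{2a},xy^a)$ has $s(\bff)\leq s(x^2,y^{2a})=2a$, while the minimal
reduction $(x^2+y^{2a},xy^a)$ has $s=3a-1$.
\end{rem}

\vskip.5truecm

\section{Applications to pure spaces}

\noindent
We first record the standard upper bound for Koszul cohomology.

\begin{lem}
\label{length}
In the situation of Definition \ref{order}, assume that $k$ is infinite. Then
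$$\sum_i\dim_kH^i(\bff;P)\leq 2^{m-n}e(I).$$
If equality holds, then $IP_\fm$ is generated by $n$ elements.
\end{lem}

\begin{proof}
We may work over $S=P_\fm$.
An invertible $k$-linear change of $\bff$ does not change the Koszul complex up to
isomorphism.
After a general such change, $J=(f_1,\ldots,f_n)S$ is a reduction of $IS$
\cite[Chapter 8]{sh}.
Then $f_1,\ldots,f_n$ is a regular sequence in $S$, and $\ell(S/J)=e(I)$.
It follows that
$$H^{i+n}(\bff;S)\simeq H^i(f_{n+1},\ldots,f_m;S/J).$$
The complex computing the right hand side has total dimension $2^{m-n}e(I)$.
Equality forces its differential to vanish, which means that $IS=J$.
\end{proof}

The following lower bound for the category extends the one in (F3), for the spaces considered
here.
Indeed, $e(I)\geq l^n$ whenever $dV\subset\Lambda^{\geq l}V$.

\begin{prop}
\label{category}
Let $X$ be an elliptic space which is pure over an odd base, with minimal model $A$ and
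$n\geq1$.
Let $I\subset\QQ[x_1,\ldots,x_n]$ be generated by $d_\sigma V^\odd$. Then
$$b(X)\leq 2^{m-n}e(I)\qquad\mbox{and}\qquad\cat_0(X)\geq m+n\big(e(I)^{1/n}-2\big).$$
\end{prop}

\begin{proof}
Let $V=U\oplus W$ be as in Definition \ref{pure}.
Put $F=(\Lambda W,\bar d)$ and $m'=m-\dim U$.
Then $A_\sigma=(\Lambda U,0)\otimes F$, and $F$ is the Koszul chain complex of a sequence
$\bff=f_1,\ldots,f_{m'}$ generating $I$.
By Proposition \ref{rht}, (ii), the cohomology of $F$ is finite dimensional.
So $F$ is the minimal model of an elliptic space, and the weighted homogeneous ideal $I$ is
$\fm$-primary.
By Lemma \ref{length},
$$b(X)\leq\dim H(A_\sigma)=2^{\dim U}\dim H(F)\leq 2^{m-n}e(I).$$

By Proposition \ref{koszul}, (ii), there is a cocycle of $F$ in
$\fm^{s(\bff)}\otimes\Lambda^{m'-n}W^\odd$ which is not a coboundary.
One of its homogeneous components has the same properties.
Therefore
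\begin{equation}
\label{fibre}
e_0(F)\geq m'-n+s(\bff).
\end{equation}

Let $z\in\Lambda^{\geq e_0(F)}W$ represent the top class of $H(F)$, and let $N$ be its degree.
Let $\omega$ be the product of a homogeneous basis of $U$, and let $a$ be its degree.
Then $d\omega=0$ and $\omega U=0$, so $\omega z$ is a cocycle of $A$.
We show that it is not a coboundary.

Filter $A$ by the degree in $\Lambda U$.
The resulting spectral sequence has $E_1=\Lambda U\otimes H(F)$.
Since $U$ has no element of degree $1$, we have $(\Lambda U)^{a-1}=0$.
So the part of $E_1$ of total degree $a+N-1$ is $\omega\otimes H^{N-1}(F)$.
It lies in the last step of the filtration, where all further differentials vanish.
Hence $\omega\otimes[z]$ survives, and $[\omega z]\neq0$.

Thus $e_0(A)\geq\dim U+e_0(F)$.
By Proposition \ref{rht}, (i), the inequality (\ref{fibre}) and Theorem \ref{algebra},
$$\cat_0(X)\geq m-n+s(\bff)\geq m-n+n\big(e(I)^{1/n}-1\big).$$
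\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $c\geq m$ by (F2).
If $n=0$, then $b(X)\leq\dim\Lambda V=2^m\leq2^c$.
If $n\geq1$, then Proposition \ref{category} gives
$$e(I)\leq\Big(2+\frac{c-m}{n}\Big)^n$$
and the first inequality of (\ref{mainineq}).
The other two follow from $1+x\leq\exp(x)$ and $\exp(1/2)<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equality}]
If $n=0$, then $X$ is rationally a product of $m$ odd spheres and both conditions hold.
Let $n\geq1$.

Assume that $b(X)=2^c$, where $c=\cat_0(X)$.
Equality in the last step of (\ref{mainineq}) gives $c=m$.
By Proposition \ref{category} we then have $e(I)=2^n$, and equality holds in
Lemma~\ref{length}.
So $I/\fm I$ has dimension $n$.
By the graded Nakayama lemma, $I$ is generated by $n$ of the $f_j=dy_j$, say by
$f_1,\ldots,f_n$.

For $j>n$, write $f_j=\sum_{i\leq n}a_{ji}f_i$ with homogeneous $a_{ji}$, and replace $y_j$ by
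the cocycle $y_j-\sum_i a_{ji}y_i$.
The model becomes the tensor product of the Koszul complex of $f_1,\ldots,f_n$ and of an
exterior algebra with zero differential.
Moreover $I\subset\fm^2$ and $e(I)=e(\fm^2)$.
By Rees's multiplicity theorem \cite[\S 11.3]{sh}, the ideal $I$ is a reduction of $\fm^2$.
Hence the quadratic parts of $f_1,\ldots,f_n$ generate an $\fm$-primary ideal, and so form a
regular sequence.

Conversely, let $B=\QQ[x]/(f_1,\ldots,f_n)$ be as in the statement.
Its associated graded ring with respect to $\fm$ is defined by the quadratic parts of the
$f_j$, and has Hilbert series $(1+t)^n$.
So $B$ has dimension $2^n$ and cup length $n$.
A space with cohomology $B$ is formal, since $B$ is a complete intersection.
Its product with $m-n$ odd spheres is formal, with total Betti number $2^m$ and cup length $m$.
Proposition \ref{rht}, (i) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{geometric}]
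Homogeneous spaces and biquotients have pure Sullivan models \cite[Chapters 2 and 3]{fot}.
If $dy$ has a non-zero linear part in such a model, then the quotient by the ideal $(y,dy)$ is
a quasi-isomorphic pure algebra with fewer generators.
Hence their minimal models are pure.

A two-stage model has $V=V_0\oplus V_1$ with $dV_0=0$ and $dV_1\subset\Lambda V_0$.
Take $U=V_0^\odd$.
Modulo $U$ the differential of each generator lies in $\Lambda V_0^\even$, and it vanishes on
even generators for reasons of parity.
So the model is pure over an odd base.
Formal elliptic spaces have two-stage minimal models \cite{fh2}.

In all cases Theorem \ref{main} applies.
The last statement follows from the theorem of Lusternik and Schnirelmann that a smooth
function on a closed manifold $X$ has at least $\cat(X)+1$ critical points.
\end{proof}

\begin{exmp}
\label{cup}
Take $x_1,x_2$ of degree $2$ and $dy_1=x_1^2$, $dy_2=x_1x_2$, $dy_3=x_2^2$.
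The cohomology of this pure algebra has dimensions $1,2,2,1$ in degrees $0,2,5,7$, and its cup
length is $2$.
As $6>2^2$, Theorem \ref{main} fails for the cup length.
Here $e(I)=4$, and Proposition \ref{category} gives $\cat_0\geq3$, which is the exact value
by (F3).
\end{exmp}

\vskip.5truecm

\section{The general elliptic case}

\noindent
For arbitrary elliptic spaces we count words of bounded length.
Duality halves the length, as in the bound of Huneke and Watanabe \cite{hw} for Gorenstein
rings.

\begin{proof}[Proof of Proposition \ref{general}]
Let $A=(\Lambda V,d)$ be the minimal model.
Since $e_0(A)\leq c$, a cocycle representing the top class does not lie in
$dA+\Lambda^{>c}V$.
So there is a linear form $\varphi:A\to\QQ$, concentrated in the top degree, which vanishes on
$dA+\Lambda^{>c}V$ and not on the top class.

By Poincar\'e duality, the bilinear form $(a,b)\mapsto\varphi(ab)$ on $A/\Lambda^{>c}V$ has rank
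at least $b(X)$.
The image of $\Lambda^{>c/2}V$ is an isotropic subspace, so the rank is at most twice its
codimension.
The generating function of $\Lambda V$ by word length is $(1+t)^m(1-t)^{-n}$.
Hence
$$b(X)\leq2\dim\Lambda^{\leq c/2}V\leq 2\,t^{-c/2}(1+t)^m(1-t)^{-n}.$$
Apply the same argument to $A^{\otimes j}$ and $\varphi^{\otimes j}$, which vanishes on words of
length greater than $jc$.
Taking $j$-th roots and letting $j\to\infty$ removes the factor $2$.

For $t=\sqrt5-2$, the inequalities $n\leq m\leq c$ give
$$b(X)\leq\Big(\frac{1+\sqrt5}{2}\Big)^{5c/2}\leq3.34^c.$$
For $t=1/2$ we get $b(X)\leq2^{c/2+n}(3/2)^m$.
Since $2\log_2(3/2)<1.17$, this proves the last statement.
\end{proof}

\begin{rem}
Let $X$ be any elliptic space, and let $X_\sigma$ be the rational space with minimal model
$A_\sigma$.
Theorem \ref{main} and Proposition \ref{rht}, (ii) give
$$b(X)\leq b(X_\sigma)\leq2^{\cat_0(X_\sigma)}.$$
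So a counterexample to Question \ref{question} would have to satisfy both
$\cat_0(X)<\cat_0(X_\sigma)$ and $\cat_0(X)<2n+1.17\,m$.
\end{rem}

\begin{rem}
Our method does not reach the remaining cases, for two reasons.
If an even generator is not closed, then $d$ is not linear over $\QQ[x_1,\ldots,x_n]$, and the
Frobenius base change in the proof of Theorem \ref{algebra} is not available.
Also, the terms which must be added to a cocycle of $A_\sigma$ to obtain a cocycle of $A$ may
have smaller word length.
\end{rem}

\end{document}
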